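\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\DeclareMathOperator{\crit}{cr}
\newcommand{\Aj}{\mathcal A_j}
\newcommand{\Pj}{\mathcal P_j}
\newcommand{\pres}[1]{\langle\, x \mid #1 \,\rangle}

\title[Critical points and the Burnside problem]
{Critical points and the Burnside problem for left-distributive algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a left-distributive algebra on one generator, in which the
generator is a product, is finite unless it maps onto every Laver table.
A rank-into-rank embedding excludes the second possibility, so all such
algebras are then finite. This finiteness statement is equivalent to the
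unboundedness of the periods of the Laver tables. It follows that one
embedding has critical point at most that of another, in the algebra
generated by a single embedding, exactly when one equation implies
another under the left distributive law. For several generators we prove
the opposite: two embeddings can generate arbitrarily many critical
points below a fixed term of both their critical sequences. Thus the
Laver--Steel finiteness theorem has no uniform version for two
embeddings, and the restricted Burnside problem for subalgebras of Laver
tables has a negative answer.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that $j$ is a nontrivial elementary embedding of a rank
$V_\lambda$ into itself. One embedding of this kind can be applied to
another by the formula
$ab=\bigcup_{\alpha<\lambda}a(b\restriction V_\alpha)$, and this
operation obeys the left distributive law $a(bc)=(ab)(ac)$. Laver
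\cite{L92} proved that the algebra $\Aj$ generated by $j$ is free for
this law. Laver and Steel \cite{L95} proved that the critical points of
its members form a sequence $\gamma_0<\gamma_1<\cdots$ of order type
$\omega$. Identifying the embeddings that agree up to $\gamma_n$ gives a
left-distributive algebra with $2^n$ elements, the Laver table $A_n$,
which can be defined without set theory.

Let $\kappa_0=\crit j$ and $\kappa_{n+1}=j(\kappa_n)$, and define $F(n)$
by $\kappa_n=\gamma_{F(n)}$. Put $x^{[0]}=x$ and $x^{[n+1]}=xx^{[n]}$.
Then $F(n)$ is the largest $m$ for which $A_m$ satisfies
\begin{equation}\label{eq:nil}
x^{[n]}x=x .
\end{equation}
The existence of a largest such $m$, for every $n$, is a statement about
finite algebras whose known proofs use large cardinals. Dougherty
\cite{D93} and Dougherty and Jech \cite{DJ} showed that Primitive
Recursive Arithmetic does not prove it. Qi \cite{Qi} has recently shown
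that Peano Arithmetic does not prove it either.

Dougherty \cite{D96} began a program for describing all the critical
points. He also pointed out that the finiteness of $F(n)$ says that
certain equations \emph{fail} to imply \eqref{eq:nil}. The present paper
determines what \eqref{eq:nil} \emph{does} imply. The two questions are
related in the same way as the two Burnside problems for groups. In view
of Dr\'apal's classification of the finite left-distributive algebras on
one generator \cite{Dr97}, the Laver--Steel theorem answers the
restricted problem: there is a largest finite one-generated algebra
satisfying \eqref{eq:nil}. The unrestricted problem asks whether there
is also an infinite one.

We show in Section~3 that there is not. Under the left distributive law
alone, the single relation \eqref{eq:nil} defines an algebra with
exactly $2^{F(n)}$ elements. More generally, for any term $a$, the
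relation $ax=x$ defines the table $A_m$, where $\gamma_m$ is the
critical point of $a$ evaluated at $j$. Every one-generated
left-distributive algebra in which the generator is a product is finite,
and is a quotient of the direct product of a Laver table and a cycle. As
far as we know, such presentations of the tables were previously
available only for the left-associated terms $a=xx\cdots x$; that case
is due to Wehrung \cite{W} (see also Dr\'apal \cite{Dr94}). The proof
borrows from group theory the device of passing to a just-infinite
quotient.

Section~4 draws the consequences. The ordering of the critical points is
the relation of equational implication. The finiteness theorem is
equivalent to the finiteness of all the numbers $F(n)$, and so is the
residual finiteness of the free left-distributive algebra on one
generator. This last equivalence can presumably also be extracted from
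Dr\'apal's classification, or from Smedberg's version of it \cite{Sm};
we give a short direct proof.

The Laver--Steel theorem applies to any finite set of embeddings: they
generate only finitely many critical points below any
$\gamma<\lambda$ \cite{L95,VN}. For one embedding, the number is bounded
in terms of how many steps its critical sequence takes to reach
$\gamma$. In Section~5 we show that no such bound exists for two
embeddings. For four embeddings there is no bound even if each needs
only two steps. Passing to a limit, we obtain an infinite finitely
generated algebra which is a subdirect product of subalgebras of Laver
tables, and in which each element generates at most four elements. This
also shows that a finitely generated algebra can be permutative without
being Laver-like, in the sense of Van Name \cite{VN}.

We do not determine the logical strength of the Laver--Steel theorem,
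and we do not obtain the explicit recursion for $F$ sought in
\cite{D96}. The results of Section~3 are theorems of ZFC. Elsewhere we
say where an additional hypothesis is used.

\section{Algebras, tables, and embeddings}

This section fixes notation and collects the known results that will be
needed. Proofs that are omitted can be found in
\cite{De00,D96,DJ,L92,L95}.

\subsection*{Left-distributive algebras}
An \emph{algebra} will be a set with one binary operation satisfying the
left distributive law. Products are associated from the left, so $abc$
means $(ab)c$. The law says that each left translation
$L_a\colon y\mapsto ay$ is an endomorphism. Equivalently,
\begin{equation}\label{eq:LL}
L_aL_b=L_{ab}L_a .
\end{equation}
Besides the right powers $a^{[n]}$, we use the left powers $a_{(1)}=a$
and $a_{(m+1)}=a_{(m)}a$. An easy induction gives
$a^{[n+1]}=a^{[n]}a^{[n]}$.

For terms $s,t$ in the variable $x$, let $\pres{s=t}$ be the algebra
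with generator $x$ and defining relation $s=t$. Each element of a
one-generated algebra is the image of the generator under a composition
of left translations. Hence a relation satisfied by the generator is
satisfied by every element, and $\pres{s=t}$ is also the free
one-generated algebra for the identity $s=t$.

Dehornoy \cite{De94} proved, in Primitive Recursive Arithmetic, that the
free algebra on one generator is \emph{irreflexive}: no equation
$a=ac_1\cdots c_k$ with $k\ge1$ holds in it. We also need his absorption
property.

\begin{lemma}[Dehornoy]\label{lem:abs}
Let $X$ be generated by $g$, and let $a\in X$. There is $h\ge0$ such
that $ag^{[m]}=g^{[m+1]}$ and $a^{[m]}=g^{[m+h]}$ for all sufficiently
large $m$.
\end{lemma}

\begin{proof}
This is clear for $a=g$. Suppose it holds for $b$ and $c$, and let $h$
be the number belonging to $c$. For large $m$ we have
\[
(bc)g^{[m+1]}=(bc)(bg^{[m]})=b(cg^{[m]})=g^{[m+2]}
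\]
and $(bc)^{[m]}=bc^{[m]}=bg^{[m+h]}=g^{[m+h+1]}$.
\end{proof}

\subsection*{The Laver tables}
A left-distributive operation on $\{1,\dots,m\}$ satisfying
$p*1\equiv p+1\pmod m$ exists if and only if $m$ is a power of $2$, and
it is then unique \cite[Chapter~X]{De00}. For $m=2^n$ this is the
algebra $A_n$. Its element $2^n$, which we also write as $0$, satisfies
$0*q=q$ and $p*0=0$. For $1\le p<2^n$ we have $p<p*q\le 2^n$. It follows
that $1$ is the only generator of $A_n$, and that $0$ is the only
element whose left translation is onto.

Reduction modulo $2^n$ is a homomorphism from $A_{n+1}$ onto $A_n$. Let
$\widehat A$ be the inverse limit, whose underlying set is the set of
$2$-adic integers. Let $A_\infty$ be the subalgebra of $\widehat A$
generated by $1$. The \emph{value} of a term in $A_n$ means its value at
$x=1$. Without any large cardinal hypothesis, we define $F(n)\le\infty$
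to be the supremum of those $m$ for which $x^{[n]}$ has value $0$ in
$A_m$.

\begin{theorem}[Laver and Steel \cite{L95}; Dougherty and Jech \cite{DJ}]
\label{thm:LS}
The following statements are equivalent, and they are true if there is a
nontrivial elementary embedding $j\colon V_\lambda\to V_\lambda$:
\begin{itemize}
\item $A_\infty$ is free;
\item $F(n)$ is finite for every $n$;
\item every term has a nonzero value in some $A_n$.
\end{itemize}
\end{theorem}

The next lemma is essentially Wehrung's characterization of the tables
\cite{W}.

\begin{lemma}\label{lem:zero}
Let $X$ be generated by $g$, and suppose that $X$ has a left identity
$0$.
\begin{itemize}
\item[(a)] For every $a\in X$ we have $a0=0$, and $a^{[m]}=0$ for all
large $m$.
\item[(b)] If $g_{(m)}=0$ for some $m\ge1$, then $X$ is isomorphic to a
Laver table.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Every right power of $0$ is $0$. By Lemma~\ref{lem:abs},
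$g^{[m]}=0$ for all large $m$. Both assertions now follow from
Lemma~\ref{lem:abs} applied to $a$.

(b) Take $m$ least. The elements $g_{(1)},\dots,g_{(m)}$ are distinct,
since $g_{(p)}=g_{(q)}$ with $p<q\le m$ would give $g_{(p+m-q)}=0$. For
$p<m$, the product $g_{(p)}g_{(q)}$ lies in
$\{g_{(p+1)},\dots,g_{(m)}\}$. This follows by downward induction on $p$
and upward induction on $q$ from
$g_{(p)}g_{(q+1)}=(g_{(p)}g_{(q)})g_{(p+1)}$. So these $m$ elements make
up all of $X$, and right multiplication by $g$ permutes them cyclically.
Therefore $X$ is a Laver table.
\end{proof}

\subsection*{Embeddings and critical points}
Let $\Pj$ be the closure of $\{j\}$ under application and composition.
A \emph{critical point} will mean one of the ordinals $\gamma_n$; these
are exactly the critical points of members of $\Pj$. We write $a^r$ for
the $r$-fold composition of $a$, and $ab(\alpha)$ for the value of the
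embedding $ab$ at $\alpha$. We have $(a\circ b)c=a(bc)$ and
$a(b\circ c)=ab\circ ac$. So any term built with both operations can be
rewritten as a composition of terms built with application alone, and
its critical point is the least of theirs.

Each embedding is strictly increasing on critical points, and
\begin{equation}\label{eq:crit}
\crit(ab)=a(\crit b),\qquad ab(a(\alpha))=a(b(\alpha)).
\end{equation}
In particular, $j^{[m]}$ has critical point $\kappa_m$ and sends
$\kappa_r$ to $\kappa_{r+1}$ for all $r\ge m$.

For a critical point $\gamma$, write $a\equiv_\gamma b$ if
$a(y)\cap V_\gamma=b(y)\cap V_\gamma$ for all $y\in V_\gamma$.

\begin{proposition}[Laver \cite{L92,L95}]\label{prop:cong}
The relation $\equiv_\gamma$ is a congruence for application and
composition, and it implies $\equiv_{\gamma'}$ for $\gamma'\le\gamma$.
The quotient of $\Pj$ by $\equiv_{\gamma_n}$, under application, is
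$A_n$. The embeddings sent to $0$ are those with critical point at least
$\gamma_n$. Furthermore:
\begin{itemize}
\item[(a)] If $a\equiv_\gamma b$, then
$\min(a(\alpha),\gamma)=\min(b(\alpha),\gamma)$ for all $\alpha$, and
$\min(\crit a,\gamma)=\min(\crit b,\gamma)$.
\item[(b)] If $\crit e\ge\gamma$, then $ea\equiv_\gamma a$.
\item[(c)] If $b\equiv_\gamma c$, then $ab\equiv_{a(\gamma)}ac$.
\end{itemize}
\end{proposition}

Dougherty and Jech \cite{DJ} showed that, if $A_\infty$ is free, then
one can build from the tables a structure of formal embeddings and
formal critical points $\gamma_n$ having all the properties in this
subsection (see also \cite[\S2]{D96}). Arguments that use only these
properties therefore need only the freeness of $A_\infty$.

\section{One generator}

We begin with the case of a left identity, to which the general case
will be reduced. Nothing is assumed here about the size of the algebra
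or about orderings on it.

\begin{theorem}\label{thm:identity}
Let $X$ be a one-generated algebra with a left identity. Then either $X$
is isomorphic to a Laver table, or $X$ maps homomorphically onto every
Laver table.
\end{theorem}

\begin{proof}
Let $g$ be a generator and $0$ a left identity, and suppose that both
alternatives fail. By Lemma~\ref{lem:zero}(b),
\begin{equation}\label{eq:never}
g_{(m)}\ne0\quad\text{for all }m\ge1 .
\end{equation}
The congruences which identify none of the elements $g_{(m)}$ with $0$
are closed under unions of chains. Choose a maximal one and replace $X$
by the quotient. Then \eqref{eq:never} still holds, and $X$ still fails
to map onto some table. In addition, by Lemma~\ref{lem:zero}(b), the
quotient of $X$ by any congruence other than equality is a Laver table.

There is a largest $n$ such that $X$ maps onto $A_n$. Let
$\pi\colon X\to A_n$ be the map; necessarily $\pi(g)=1$ and $\pi(0)=0$.
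Any homomorphism of $X$ onto a table $A_k$ has $k\le n$ and sends $g$ to
$1$, so it is $\pi$ followed by reduction modulo $2^k$. Thus every
congruence on $X$ other than equality contains the kernel of $\pi$.

\begin{claim}
If $a\ne0$ and $\pi(y)=\pi(y')$, then $ay=ay'$.
\end{claim}

By Lemma~\ref{lem:zero}(a), there is a least $m$ with $a^{[m]}=0$, and
$m\ge1$. Then $aa^{[m-1]}=0=a0$, although $a^{[m-1]}\ne0$. So the kernel
of the endomorphism $L_a$ is a congruence other than equality. It
therefore contains the kernel of $\pi$, and the claim follows.

We finish with a computation modelled on Laver's \cite[Lemma~5]{L92}.
Let $z=g_{(2^n)}$, so that $\pi(z)=0$ and $\pi(zg)=\pi(g)$. We show by
induction on $k\ge1$ that $g_{(2^n+k)}=zg_{(k)}$. The case $k=1$ is the
definition of left powers. Given the equation for $k$, apply the claim
to $a=g_{(2^n+k)}$, which is not $0$ by \eqref{eq:never}:
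\[
g_{(2^n+k+1)}=ag=a(zg)=(zg_{(k)})(zg)=zg_{(k+1)} .
\]
Taking $k=2^n$ and applying the claim to $z$, we get
$g_{(2^{n+1})}=zz=z0=0$. This contradicts \eqref{eq:never}.
\end{proof}

Write $XX$ for the set of all products in $X$. If $g$ generates $X$,
then $XX=X$ holds exactly when $g$ is a product. Expanding the right
factor repeatedly, we see that this means
\begin{equation}\label{eq:prod}
g=a_1(a_2(\cdots(a_hg)\cdots))
\end{equation}
for some $h\ge1$ and some $a_1,\dots,a_h\in X$.

\begin{lemma}\label{lem:phi}
Let $X$ be generated by $g$.
\begin{itemize}
\item[(a)] If $L_a$ is onto, then $L_a=L_{g^{[m]}}$ for all large $m$,
and $L_a$ commutes with every left translation.
\item[(b)] If \eqref{eq:prod} holds, then all the maps $L_{a_i}$ are
equal to one automorphism $\varphi$, and $\varphi^h$ is the identity.
Elements in the same orbit of $\varphi$ have the same left translation.
The orbits are the classes of a congruence, and the quotient $X/\varphi$
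has the class of $a_1$ as a left identity.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $L_{a^{[k]}}=L_a$, then \eqref{eq:LL} gives
$L_{a^{[k+1]}}L_a=L_aL_a$, and we may cancel the surjection $L_a$ on the
right. So $L_{a^{[k]}}=L_a$ for all $k$, and the first assertion follows
from Lemma~\ref{lem:abs}. For any $b$ and all large $m$ we now have
\[
L_bL_a=L_bL_{g^{[m]}}=L_{bg^{[m]}}L_b=L_{g^{[m+1]}}L_b=L_aL_b .
\]

(b) The endomorphism $L_{a_1}\cdots L_{a_h}$ fixes $g$, so it is the
identity. Hence $\varphi=L_{a_1}$ is onto. By (a), it can be moved to
the right end of the composition. This shows that $L_{a_2}$ is onto, and
so equals $\varphi$ by (a). Continuing, we find that every $L_{a_i}$ is
$\varphi$, and that $\varphi^h$ is the identity. For all $b$ and $c$ we
have $\varphi(b)\varphi(c)=\varphi(bc)=b\varphi(c)$. So
$L_{\varphi(b)}=L_b$, and $L_b$ maps orbits into orbits. The remaining
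assertions follow.
\end{proof}

Let $C_h$ be the algebra on $\mathbb Z/h\mathbb Z$ with the operation
$p*q=q+1$.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{itemize}
\item[(a)] Let $t$ be the term $a_1(a_2(\cdots(a_hx)\cdots))$, where
$h\ge1$. Suppose that there is a largest $n$ such that all the terms
$a_i$ have value $0$ in $A_n$. Then
\[
\pres{t=x}\cong A_n\times C_h .
\]
If there is no largest such $n$, then $\pres{t=x}$ is infinite.
\item[(b)] Let $X$ be a one-generated algebra with $XX=X$. Then either
$X$ is a quotient of some $A_n\times C_h$, or $X$ maps onto every Laver
table. The second case cannot occur if $A_\infty$ is free.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Let $X=\pres{t=x}$. By Lemma~\ref{lem:phi}(b), the relation $t=x$
holds in $A_k$ if and only if all the $a_i$ have value $0$ there. So $X$
maps onto exactly those tables. This gives the last assertion, and shows
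that otherwise $X$ does not map onto $A_{n+1}$. By
Lemma~\ref{lem:phi}(b) and Theorem~\ref{thm:identity}, we then have
$X/\varphi\cong A_k$ for some $k\le n$. Hence $|X|\le 2^nh$.

On the other hand, the element $(1,0)$ of $A_n\times C_h$ satisfies
$t=x$. The subalgebra it generates projects onto $A_n$. It therefore
contains an element $(0,p)$, whose left translation is
$(y,q)\mapsto(y,q+1)$. So $(1,0)$ generates the whole product. Thus $X$
maps onto an algebra with $2^nh$ elements, and this map must be an
isomorphism.

(b) Write the generator $g$ as in \eqref{eq:prod}. If $X$ does not map
onto every table, then $X/\varphi\cong A_n$ for some $n$, by
Theorem~\ref{thm:identity}. Both $g_{(2^n)}$ and $a_1$ are sent to $0$,
so they lie in one orbit, and $L_{g_{(2^n)}}=\varphi$. Hence $X$
satisfies the relation in (a) with every $a_i$ equal to $x_{(2^n)}$.
That relation defines $A_n\times C_h$.

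If $X$ maps onto every table, then a term representing $a_1$ has value
$0$ in every table. By Theorem~\ref{thm:LS}, $A_\infty$ is then not
free.
\end{proof}

One consequence needs no additional hypothesis.

\begin{corollary}
Every simple one-generated algebra is finite. It is $A_1$, or $C_p$ with
$p$ prime, or the two-element algebra with constant product.
\end{corollary}

\begin{proof}
If the generator $g$ is not a product, then $\{g\}$ and $XX$ are the two
classes of a congruence, and we have the last case. Otherwise the
congruence of Lemma~\ref{lem:phi}(b) is either equality or total. If it
is equality, Theorem~\ref{thm:identity} shows that $X$ is a table, and
the only simple table is $A_1$. If it is total, then $X$ is a single
orbit and every left translation is $\varphi$. So $X\cong C_p$ for some
$p$, which must be prime.
\end{proof}

The relations $t=x$ are the only single relations that can define a
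finite algebra.

\begin{proposition}\label{prop:other}
If neither of the terms $s,t$ is $x$, then $\pres{s=t}$ is infinite.
\end{proposition}

\begin{proof}
Let $S$ be a set with distinct elements $g,z$ and a map
$f\colon S\to S\setminus\{g\}$. Put $yg=f(y)$, and put $yy'=z$ for
$y'\ne g$. Both sides of the left distributive law always equal $z$, so
this defines an algebra.

First let $S$ consist of two disjoint infinite chains $g,f(g),\dots$ and
$z,f(z),\dots$. This algebra is generated by $g$, because $z=g(gg)$. Let
$p$ and $q$ be the values of $s$ and $t$ at $g$; neither is $g$. Now
identify $f^i(p)$ with $f^i(q)$ for each $i\ge0$. This either leaves one
chain untouched or joins the two chains along an infinite tail, and $g$
is identified with nothing else. The result is an infinite algebra of
the same kind, generated by $g$ and satisfying $s=t$.
\end{proof}

\section{Applications to critical points and finite models}

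Since $\Aj$ is free, we may regard its members as terms in $j$. The case
$h=1$ of Theorem~\ref{thm:main}(a) then describes the critical points
entirely within equational logic.

\begin{corollary}\label{cor:crit}
Let $j\colon V_\lambda\to V_\lambda$ be nontrivial and elementary, and
let $a,b,c\in\Aj$.
\begin{itemize}
\item[(a)] The left distributive law and the equation $aj=j$ imply $b=c$
if and only if $b\equiv_{\crit a}c$.
\item[(b)] The left distributive law and the equation $aj=j$ imply
$bj=j$ if and only if $\crit a\le\crit b$.
\item[(c)] The algebra $\pres{x^{[n]}x=x}$ has exactly $2^{F(n)}$
elements.
\end{itemize}
\end{corollary}

\begin{proof}
Let $\crit a=\gamma_m$. By Theorem~\ref{thm:main}(a), the relation
$aj=j$ defines $A_m$, which is $\Aj/{\equiv_{\gamma_m}}$. This gives (a)
and (c). For (b), note that $p*1=1$ holds in $A_m$ only for $p=0$.
\end{proof}

For $n=0,1,2,3$, the algebras in (c) have $1$, $2$, $4$ and $16$
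elements. The next one is defined by $(x(x(x(xx))))x=x$. It is finite,
but by the bound on $F(4)$ in \cite{Qi} its size exceeds Graham's
number.

We next consider finite algebras in which the generator need not be a
product. The following result reduces them to the preceding case, as far
as double products $a(bc)$ are concerned.

\begin{proposition}\label{prop:retract}
Every finite one-generated algebra $X$ has an endomorphism $\varepsilon$
whose range $Y$ satisfies $YY=Y$, and such that
$L_aL_b=L_{\varepsilon(a)}L_{\varepsilon(b)}$ for all $a,b\in X$.
\end{proposition}

\begin{proof}
Let $g$ be a generator, and let $U$ be the set of elements that occur
infinitely often in the sequence $g^{[m]}$. By Lemma~\ref{lem:abs},
every left translation permutes $U$. Define a decreasing sequence of
sets by $X_0=X$ and $X_{r+1}=XX_r$.

\begin{claim}
For some $r$, every element of $X_r$ is a periodic point of $L_u$ for
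every $u\in U$.
\end{claim}

We use induction on $|X|$. If some $L_a$ is onto, then
Lemma~\ref{lem:phi}(a) shows that $L_u=L_a$ for all $u\in U$. This map
is a permutation, so $r=0$ works. Otherwise each $aX$ is a smaller
algebra, generated by $ag$. Since $L_a$ is a homomorphism onto it, the
sets corresponding to $U$ and $X_r$ in this algebra are $aU=U$ and
$aX_r$. So the inductive hypothesis gives one $r$ such that, for every
$a$, all elements of $aX_r$ are periodic under every $L_u$ with
$u\in U$. The union of these sets is $X_{r+1}$, which proves the claim.

Fix $u\in U$, and let $\varepsilon$ be the $|X|!$-th iterate of $L_u$.
Its range $Y$ is the set of periodic points of $L_u$, and it fixes these
points. The set $Y$ contains $u$ and is permuted by $L_u$, so $YY=Y$.

Now let $T(a,b)=(ab,a)$. By \eqref{eq:LL}, applying $T$ to a pair
$(a,b)$ does not change $L_aL_b$. Also, $T^2(a,b)=(aba,ab)$, so $T^2$
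maps $X_i\times X_i$ into $X_{i+1}\times X_{i+1}$. With $r$ as in the
claim, it follows that $\varepsilon$ fixes both entries of
$T^{2r}(a,b)$. Since $\varepsilon$ is an endomorphism, we get
$T^{2r}(\varepsilon(a),\varepsilon(b))=T^{2r}(a,b)$. This gives the
required equation.
\end{proof}

\begin{theorem}\label{thm:equiv}
The following statements are equivalent:
\begin{itemize}
\item[(a)] $F(n)$ is finite for every $n$.
\item[(b)] Every one-generated algebra $X$ with $XX=X$ is finite.
\item[(c)] For all terms $s$ and $t$, the algebra $\pres{s=t}$ is finite
if and only if exactly one of $s,t$ is $x$.
\item[(d)] $\pres{x^{[n]}x=x}$ is finite for every $n$.
\item[(e)] Every one-variable identity that holds in all finite algebras
follows from the left distributive law.
\end{itemize}
\end{theorem}

\begin{proof}
Theorems \ref{thm:LS} and~\ref{thm:main}(b) show that (a) implies (b).
Proposition~\ref{prop:other}, and the fact that the free algebra is
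infinite, show that (b) implies (c). Clearly (c) implies (d). If $F(n)$
is infinite, then the algebra in (d) maps onto every table; so (d)
implies (a). Also, (a) implies (e), because $A_\infty$ is a subalgebra
of a product of finite algebras.

It remains to refute (e) on the assumption that $F(N)$ is infinite for
some $N$; necessarily $N\ge1$. Put
\[
s=x^{[N+1]},\qquad t=x^{[N+1]}x^{[N]} .
\]
We show that the identity $s(xx)=t(xx)$ holds in every finite algebra.
It suffices to check it at the generator $g$ of a finite one-generated
algebra $X$. Take $\varepsilon$ and $Y$ from
Proposition~\ref{prop:retract}, and let $y=\varepsilon(g)$, which
generates $Y$. Apply Lemma~\ref{lem:phi}(b) to $Y$. By
Theorem~\ref{thm:identity}, the finite algebra $Y/\varphi$ is a table.
Both $y^{[N]}$ and $y^{[N+1]}$ are sent to its element $0$, so they have
the same left translation on $Y$. Therefore
\[
y^{[N+1]}y^{[N]}=y^{[N]}y^{[N]}=y^{[N+1]} .
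\]
Thus $\varepsilon$ identifies the values of $s$ and $t$ at $g$. By
Proposition~\ref{prop:retract}, the values of $s(xx)$ and $t(xx)$ at $g$
are equal.

In the free algebra we have $sx^{[k+1]}=(sx^{[k]})(sx^{[k]})$. So
$t(xx)=(sx^{[N]})(xx)$ is obtained from $s(xx)=sx^{[1]}$ by $N$
multiplications on the right. By irreflexivity, the two are different.
Hence (e) fails.
\end{proof}

Statements (d) and (e) are arithmetical, if we express the finiteness of
a presented algebra by saying that some finite set of terms containing
$x$ is provably closed under products. The above derivations of (a) from
(d) and from (e) involve only finite objects; in particular,
Theorem~\ref{thm:identity} is applied only to a finite algebra. They can
therefore be carried out in Peano Arithmetic. By Qi's theorem \cite{Qi},
neither (d) nor (e) is provable there, although both follow from the
existence of $j$.

\section{Two generators}

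In this section we assume that $j$ exists, or merely that $A_\infty$ is
free. A single embedding $g$ generates exactly $F(N)$ critical points
below $g^N(\crit g)$, whatever $g$ may be. We show that nothing of the
kind is true of two embeddings.

\begin{theorem}\label{thm:two}
Let $(k,N)$ be $(2,22)$ or $(4,2)$. For every $M$, there are
$g_1,\dots,g_k\in\Pj$ such that the embeddings generated from them by
application have more than $M$ critical points below
$\min_{1\le r\le k} g_r^N(\crit g_r)$.
\end{theorem}

We have not tried to minimize the number $22$. The idea is to let $g_1$
and $g_2$ take turns. While one of them is producing critical points, we
move the critical points still to come from the other far upward. This
leaves time for the first to produce a new embedding on which the second
can act. The arrangement resembles the alternating chains of Martin and
Steel \cite{MS}, although no iteration trees are used.

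\begin{proof}
Write $\nu(g)=g^N(\crit g)=\crit g^{[N]}$. We will define fixed terms
$R_0,R_1,\dots$ and $w_1,w_2,\dots$ in the variables $x_1,\dots,x_k$,
using both operations. They will be evaluated at a tuple
$(g_1,\dots,g_k)$ that changes from stage to stage.

\medskip
\emph{The terms.} Consider the following four embeddings. In each row,
the first ordinal listed is the critical point.
\[
\begin{array}{lll}
R_0=(j^{[7]})^5\circ j^3\circ j^{[1]}, &\quad&
 \kappa_0\mapsto\kappa_3\mapsto\kappa_{12},\quad
 \kappa_1\mapsto\kappa_5,\quad \kappa_2\mapsto\kappa_6;\\[2pt]
R_1=(j^{[2]})^{10}, &&
 \kappa_2\mapsto\kappa_{12}\mapsto\kappa_{22};\\[2pt]
R_2=(j^{[5]})^{7}, &&
 \kappa_5\mapsto\kappa_{12}\mapsto\kappa_{19};\\[2pt]
w_1=(j^{[4]})^{4}, &&
 \kappa_4\mapsto\kappa_8\mapsto\kappa_{12},\quad
 \kappa_7\mapsto\kappa_{11}.
\end{array}
\]
If $k=2$, we turn these into terms by writing $x_2$ for $j$ in $R_2$ and
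$x_1$ for $j$ in the other three. The initial tuple is then $(j,j)$. If
$k=4$, we let the terms $R_1,R_2,R_0,w_1$ be the variables
$x_1,x_2,x_3,x_4$. The initial tuple then consists of the corresponding
displayed embeddings. In either case, for $r=1,2$, the term $R_r$
contains only the variable $x_r$, and at every tuple we have
\begin{equation}\label{eq:top}
R_r^2(\crit R_r)\le\nu(g_r).
\end{equation}
The remaining terms are defined by the recursion
\begin{equation}\label{eq:rec}
w_{l+1}=R_lR_{l-1}R_{l-1},\qquad R_{l+2}=R_lw_l\qquad(l\ge1).
\end{equation}
When a tuple is given, we use the same symbols for the values of the
terms, and we put
\[
\rho_l=\crit R_l,\qquad \sigma_l=R_l(\rho_l),\qquad \theta_l=\crit w_l .
\]

\medskip
\emph{The stages.} Stage $i\ge1$ consists of a tuple, together with
critical points $\xi_l,\beta_l,\delta_l$ for $1\le l\le i$, where
$\delta_1<\dots<\delta_i$. Put $\mu_1=\sigma_1$, $\mu_2=\sigma_2$, and
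$\mu_{l+2}=R_l(\beta_l)$ for $1\le l\le i$. We require the following
three conditions.
\begin{itemize}
\item[(A)] For $1\le l\le i$,
\begin{multline*}
\xi_l<\rho_l<\sigma_{l-1}<\theta_l<\rho_{l+1}=R_{l-1}(\xi_l)\\
<R_{l-1}(\rho_l)<\beta_l<w_l(\theta_l)<w_l(\beta_l)<\delta_l .
\end{multline*}
\item[(B)] $\delta_l\le\mu_l$ for $1\le l\le i$, and
$\delta_i\le\mu_{i+1}$.
\item[(C)] $\delta_i\le\nu(g_r)$ for $1\le r\le k$.
\end{itemize}
At stage $i$, the ordinals $\rho_1<\dots<\rho_{i+1}$ lie below every
$\nu(g_r)$. Each of them is the critical point of a term built by
application alone. So it suffices to construct all the stages.

For stage $1$, use the initial tuple with $\xi_1=\kappa_1$,
$\beta_1=\kappa_7$, and $\delta_1=\kappa_{12}$. The chain in (A) is then
$\kappa_1<\kappa_2<\dots<\kappa_8<\kappa_{11}<\kappa_{12}$. Conditions
(B) and (C) can be read from the display.

We note two consequences of the conditions at stage $i$. If $l\ge 1$ and
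$l+2\le i$, then (B), \eqref{eq:crit} and (A) give
\begin{equation}\label{eq:descend}
R_{l+2}(\delta_{l+2})\le R_lw_l(R_l(\beta_l))=R_l(w_l(\beta_l))
<R_l(\delta_l).
\end{equation}
We also have
\begin{equation}\label{eq:short}
\delta_i\le\sigma_i .
\end{equation}
For $i\le2$ this is part of (B). For $i\ge3$ it holds because
$\sigma_i=R_{i-2}(w_{i-2}(\theta_{i-2}))>R_{i-2}(\beta_{i-2})=\mu_i$.

\medskip
\emph{Changing the tuple.} Suppose that stage $i$ is given. Let
$p\in\{1,2\}$ have the same parity as $i$, and let
$\Lambda=R_p(\sigma_p)$. Choose $e\in\Pj$ such that
\[
\crit e=\delta_i,\qquad e(\delta_i)>\Lambda .
\]
A sufficiently high composition power of any embedding with critical
point $\delta_i$ will do. Keep $g_p$, and replace every other $g_r$ by
$eg_r$. Keep all the ordinals $\xi_l,\beta_l,\delta_l$. For the moment,
we mark values at the new tuple with a prime.

The two tuples are congruent modulo $\equiv_{\delta_i}$, and hence so
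are the two values of any term. By Proposition~\ref{prop:cong}(a), the
ordinals in (A) are unchanged, and (B) and (C) remain true. So the new
tuple also gives a stage $i$. Since $g_p$ has been kept, $\Lambda$ is
unchanged. For $r\ne p$ we have gained
\begin{equation}\label{eq:nu}
\nu(g_r')=e(\nu(g_r))\ge e(\delta_i)>\Lambda .
\end{equation}

\begin{claim}
$\mu_{i+1}'>\Lambda$.
\end{claim}

If $i=1$, then $R_2'=eR_2$, because $R_2$ involves only $x_2$. So
$\mu_2'=e(\mu_2)\ge e(\delta_1)>\Lambda$.

Now let $i\ge2$. We show by induction that
\begin{equation}\label{eq:push}
R_l'\equiv_{e(\delta_i)}eR_l
\end{equation}
for all $l$ with $1\le l\le i-1$ and $l\equiv i-1\pmod 2$. For $l\le2$
the two sides are equal, since $R_l$ involves only $x_l$ and $l\ne p$.
Suppose that \eqref{eq:push} holds for $l$, and that $l+2\le i-1$. By
\eqref{eq:descend}, (A) and (B),
\[
R_l(\delta_l)>R_{i-1}(\delta_{i-1})>R_{i-1}(\beta_{i-1})
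=\mu_{i+1}\ge\delta_i .
\]
As $e$ fixes $\delta_l$, it follows that
$eR_l(\delta_i)>eR_l(\delta_l)=e(R_l(\delta_l))>e(\delta_i)$. Moreover,
$w_l'\equiv_{\delta_i}w_l\equiv_{\delta_i}ew_l$. The inductive
hypothesis and Proposition~\ref{prop:cong}(c) therefore give
\[
R_{l+2}'=R_l'w_l'\equiv_{e(\delta_i)}(eR_l)w_l'
\equiv_{e(\delta_i)}(eR_l)(ew_l)=eR_{l+2}.
\]
This proves \eqref{eq:push}. Since $e$ fixes $\beta_{i-1}$, we have
$eR_{i-1}(\beta_{i-1})=e(\mu_{i+1})\ge e(\delta_i)$. By \eqref{eq:push}
for $l=i-1$ and Proposition~\ref{prop:cong}(a), we conclude that
$\mu_{i+1}'\ge e(\delta_i)>\Lambda$. The claim is proved.

\medskip
\emph{The next stage.} From here on everything is evaluated at the new
tuple, and we drop the primes. Let $u=R_iR_{i-1}$, so that
$w_{i+1}=uR_{i-1}$. Define
\[
\xi_{i+1}=\theta_i,\qquad \beta_{i+1}=u(\rho_i),\qquad
\delta_{i+1}=u(\sigma_i)=R_i(R_{i-1}(\rho_i)).
\]
Apply $R_i$ to the inequalities
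$\rho_i<R_{i-1}(\rho_i)<\beta_i<\delta_i$. Together with
\eqref{eq:short}, \eqref{eq:descend} and $\delta_p\le\sigma_p$, this
gives
\[
\delta_i\le\sigma_i<\delta_{i+1}<\mu_{i+2}<R_i(\delta_i)
\le R_p(\delta_p)\le\Lambda .
\]
With the claim, this proves (B) for stage $i+1$. With \eqref{eq:top} and
\eqref{eq:nu}, it proves (C).

It remains to check (A) for $l=i+1$. The inequalities
$\xi_{i+1}<\rho_{i+1}<\sigma_i$ follow from (A) for $l=i$ and
\eqref{eq:short}. For $\alpha<\rho_i$ we have $R_i(\alpha)=\alpha$, and
hence
\begin{equation}\label{eq:u}
u(\alpha)=R_i(R_{i-1}(\alpha)).
\end{equation}
This applies to $\alpha=\xi_i$. It also applies to $\alpha=\rho_{i-1}$,
since $\sigma_{i-1}<R_{i-1}(\xi_i)$ implies $\rho_{i-1}<\xi_i$. Thus
$\theta_{i+1}=u(\rho_{i-1})=R_i(\sigma_{i-1})$. Applying $R_i$ to
$\rho_i<\sigma_{i-1}<\theta_i$, we get
\[
\sigma_i<\theta_{i+1}<\rho_{i+2}=R_i(\xi_{i+1}).
\]
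The last ordinal is less than $R_i(\rho_{i+1})$, because
$\xi_{i+1}<\rho_{i+1}$. Finally, apply $u$ to the chain
\[
\xi_i<\rho_i<R_{i-1}(\rho_{i-1})<R_{i-1}(\rho_i)<\sigma_i .
\]
By \eqref{eq:u} and \eqref{eq:crit}, the result is
\[
R_i(\rho_{i+1})<\beta_{i+1}<w_{i+1}(\theta_{i+1})
<w_{i+1}(\beta_{i+1})<\delta_{i+1}.
\]
This completes stage $i+1$ and the proof.
\end{proof}

The tuples in this proof converge, and their limit generates an infinite
algebra. Following Van Name \cite{VN}, call a subalgebra of $\widehat A$
\emph{Laver-like} if, for every sequence $y_0,y_1,\dots$ of its
elements, some product $y_0y_1\cdots y_r$ is $0$. This is the algebraic
form of Steel's theorem. Call it \emph{permutative} if every sequence of
its elements satisfying $t_{r+2}=t_{r+1}t_r$ contains $0$.

\begin{corollary}\label{cor:infinite}
Let $(k,N)$ be $(2,22)$ or $(4,2)$. Then $\widehat A$ has an infinite
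permutative subalgebra on $k$ generators in which $y^{[N]}=0$ for all
$y$. For $k=4$, each one-generated subalgebra has at most four elements,
and the algebra is not Laver-like.
\end{corollary}

\begin{proof}
All the tuples from stage $i$ onward are congruent modulo
$\equiv_{\delta_i}$. The $\delta_i$ increase, so they are cofinal among
the $\gamma_n$. Hence the images of the tuples in each $A_n$ are
eventually constant. They define elements $a_1,\dots,a_k$ of
$\widehat A$; let $X$ be the subalgebra that these generate.

Let $v$ be the $2$-adic valuation. Whenever $\gamma_n$ is one of the
ordinals $\rho_l$, some element of $X$ has valuation $n$. So $X$ is
infinite. By (C), we have $a_r^{[N]}=0$ for each $r$. Every $y\in X$ is
the image of some $a_r$ under a composition of left translations, and
these fix $0$. Hence $y^{[N]}=0$. For $N=2$,
Theorem~\ref{thm:main}(a) shows that $y$ generates a quotient of $A_2$.
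For $k=4$, all the terms $R_l$ and $w_l$ use application alone, and none
of the products $R_1w_1w_3\cdots w_{2r-1}=R_{2r+1}$ is $0$ in $X$. So
$X$ is not Laver-like.

To see that $X$ is permutative, we use three properties of $\widehat A$.
They follow from \eqref{eq:crit} and Proposition~\ref{prop:cong} by
passing to the limit:
\begin{itemize}
\item if $v(z)<v(y)$, then $v(yz)=v(z)$;
\item if $v(y)\le v(z)<\infty$, then $v(yz)>v(z)$;
\item if $yz=0$ and $v(z')\ge v(z)$, then $yz'=0$.
\end{itemize}
Suppose that $t_{r+2}=t_{r+1}t_r$ for all $r$, and that no $t_r$ is $0$.
Dropping the first term if necessary, we may assume that
$v(t_0)\ge v(t_1)$. Then $v(t_{2r+1})$ is constant and $v(t_{2r})$ is
strictly increasing. Since $t_0^{[N]}=0$, there is $c\ne0$ with
$t_0c=0$. By \eqref{eq:LL}, $t_{2r+1}(t_{2r}c)=t_1(t_0c)=0$. For large
$r$ we have $v(t_{2r}c)=v(c)<v(t_{2r})$. The third property now gives
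$t_{2r+2}=0$, a contradiction.
\end{proof}

If $A_\infty$ is not free, then $A_\infty$ itself is infinite and
satisfies $y^{[N]}=0$ for some $N$. In either case, we can project an
infinite algebra into the tables. So the following is a theorem of ZFC:
\emph{for some $N$, the Laver tables have arbitrarily large subalgebras
that are generated by two elements and satisfy $y^{[N]}=0$.}

\section{Conclusion}

For one generator, the left distributive law determines everything about
the critical points. They correspond to the equations $ax=x$, ordered by
implication, and the Laver--Steel theorem says that each of these
equations defines a finite algebra. For two generators, finiteness is
not a consequence of the identities of the tables together with a bound
on the critical sequences. A constructive proof of the Laver--Steel
theorem along the lines proposed in \cite{D96} must therefore make real
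use of the fact that there is only one generator.

One question remains even for one generator. By
Corollary~\ref{cor:crit}, a rank-into-rank embedding implies that there
is no $n$ for which $x^{[n+1]}x=x$ entails $x^{[n]}x=x$ under the left
distributive law. This assertion is $\Pi^0_1$, so it does not bound any
fast-growing function. We do not know whether it can be proved in ZFC.

\end{document}
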